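\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\err}{err}

\begin{document}

\title{Height oscillation and quasi-isometries of\\ abelian-by-abelian Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Peng's theorem that a quasi-isometry between non-degenerate, unimodular, split abelian-by-abelian Lie groups is a standard map, up to a left translation and a bounded error. All ranks are treated together, so the Eskin--Fisher--Whyte description of the quasi-isometries of Sol is reproved along the way. A count of endpoints bounds from below the oscillation of height along the image of a typical segment. The same count, applied to the inverse map, bounds its total variation from above, and the two bounds agree.
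\end{abstract}

\tableofcontents

\section{Introduction}

A map $\phi$ between metric spaces is a \emph{$(\kappa,C)$ quasi-isometry} when
\[ \kappa^{-1}d(p,q)-C\le d(\phi(p),\phi(q))\le \kappa\, d(p,q)+C \]
for all $p,q$, and every point of the target is within $C$ of the image.

We consider groups $G=\bH\rtimes_\varphi\bA$, where $\bH$ and $\bA$ are real vector spaces. The weights of $\varphi$, called roots, are assumed to be real and non-zero, to span $\bA^*$, and to add up to zero when counted with multiplicity. These are the \emph{non-degenerate, unimodular, split abelian-by-abelian} groups. The smallest one is Sol. We call the $\bA$ coordinate of a point its \emph{height}. A map $G\to G'$ is \emph{standard} if it has the form $(x,t)\mapsto(g(x),f(t))$, where $f$ is affine and matches the root kernels, and $g$ is a product of maps, one for each class of positively proportional roots. Our purpose is to reprove the following theorem of Peng \cite[Theorem 5.3.6]{P2}.

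\medskip\noindent\textit{Theorem \ref{main} (abridged). Every quasi-isometry between two non-degenerate, unimodular, split abelian-by-abelian Lie groups agrees with a standard map, up to a left translation and a bounded error. The factors of $g$ are bilipschitz for the boundary distances, and all bounds depend only on the groups and on $\kappa,C$.}

\medskip\noindent As in \cite{P2}, this gives:

\medskip\noindent\textit{Corollary \ref{diag}. Among these groups, diagonalizability of $\varphi$ is a quasi-isometry invariant.}

\medskip
For Sol the theorem is due to Eskin, Fisher and Whyte \cite{EFW1,EFW2}. Their proof, and Peng's extension of it \cite{P1,P2}, use coarse differentiation to find standard maps on most small boxes, and then a long combinatorial argument to align those maps. Recently OpenAI \cite{O} proved that a self quasi-isometry of any unimodular real-triangulable group is affine on heights up to a bounded error. That theorem covers many more groups than we do, though it is stated only for self-maps and for heights. It is the closest earlier work, and we compare the arguments below.

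Apart from routine analysis, our proof uses Birkhoff's ergodic theorem, Rademacher's theorem and invariance of domain. It uses no result of the papers in the bibliography.

\subsection{Proof outline}

The idea is easiest to see in Sol. About $e^L$ essentially different vertical segments of length $L$ leave a point. Paths of length $O(L)$ from a given point, with heights in an interval of length $h$, reach at most $L^{O(1)}e^h$ separated points. So along the image of a typical vertical segment the height oscillates by at least $L-O(\log L)$. Applied to a quasi-inverse, and combined with the ergodic theorem, this shows that the quasi-inverse does not shrink height differences in most places. Hence $\phi$ does not stretch them, and along the image of a typical segment the height has coarse total variation at most $L+o(L)$. A function whose oscillation equals its variation is monotone. This replaces the alignment arguments of \cite{EFW2,P2}.

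Section \ref{s:widths} proves the two inequalities in every rank. Section \ref{s:flats} deduces that the height of $\phi$ is almost affine on most flats of every large box. Section \ref{s:patch} passes from most flats to all points, and then from a sublinear error to a bounded one.

The general route is also that of \cite[\S1.4]{O}, and we claim no priority for it: invariant measures give slopes, endpoint counts restrict them and prevent folding, and neighboring flats are then compared. Part of our saving comes just from $\bH$ and $\bA$ being abelian. The rest comes from three changes of method.
\begin{enumerate}
\item In \cite{O} the slopes come from a vanishing theorem for reduced cohomology \cite{CT}, and a measured coupling is built so that a map and its inverse have inverse slopes. We need only a one-sided bound for the inverse map. It comes from the ergodic theorem (Lemma \ref{slopes}), and no coupling or matching of slopes is required.
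\item To exclude folding, \cite{O} combines stationarity of increments with a volume estimate for restricted families of paths. We count only straight segments, and folding is excluded by the case of equality described above (Lemma \ref{nofold}).
\item In \cite{O} the linear parts on neighboring flats are matched by a further volume count with alternating moves, and the translation parts by Haar multipliers. Here one comparison of distances between four flats suffices (Lemma \ref{four}).
\end{enumerate}

Several other ideas are borrowed. Invariant measures on spaces of quasi-isometries were used by Shalom \cite{Sh}, and the invariance of the slope in Lemma \ref{slopes} is Mautner's argument. Boxes, quadrilaterals, summation over a geometric sequence of scales, and the passage through a sublinear estimate come from \cite{EFW1} and \cite{P2}. The last step of Proposition \ref{bounded} is a form of the time rigidity of Farb and Mosher \cite{FM}; a packing proof like ours appears in \cite[\S2.3]{DN}.

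\section{Preliminaries}

\subsection{Geometry of the groups}

\head{Roots.} The product in $G=\bH\rtimes_\varphi\bA$ is $(x,t)(y,s)=(x+\varphi(t)y,t+s)$. We regard $\bH$ and $\bA$ as subgroups and write $\pi(x,t)=t$. A \emph{flat} is a set $\{x\}\times\bA$. By hypothesis $\bH=\bigoplus_\alpha V_\alpha$, where the roots $\alpha$ form a finite spanning subset of $\bA^*\setminus\{0\}$, and $\varphi(t)$ acts on $V_\alpha$ as $e^{\alpha(t)}$ times a unipotent map. With $m_\alpha=\dim V_\alpha$, unimodularity says $\sum m_\alpha\alpha=0$. The unipotent factor is polynomial in $t$, so for some constant $K$,
\begin{equation}\label{growth}
(2+|t|)^{-K}e^{\alpha(t)}|x|\le|\varphi(t)x|\le(2+|t|)^{K}e^{\alpha(t)}|x|\qquad(x\in V_\alpha).
\end{equation}

The \emph{class} $[\alpha]$ consists of the roots that are positive multiples of $\alpha$. Put $V_{[\alpha]}=\bigoplus_{\xi\in[\alpha]}V_\xi$ and $l_{[\alpha]}=\sum_{\xi\in[\alpha]}m_\xi\xi$. The $l_{[\alpha]}$ add up to zero, so the roots outside any one class still span $\bA^*$.

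\head{Width and the two norms on $\bA$.} Write $b^\pm=\max(\pm b,0)$. For $t\in\bA$ and a bounded set $E\subset\bA$ put
\[ \|t\|=\sum_\alpha m_\alpha\alpha(t)^+=\sum_\alpha m_\alpha\alpha(t)^-,\qquad w(E)=\sum_\alpha m_\alpha\sup_E\alpha . \]
Then $\|\cdot\|$ is a norm whose unit ball is a polytope. The \emph{width} $w$ is invariant under translations and Lipschitz for the Hausdorff distance. A segment has width $w([s,t])=\|t-s\|$.

Averaging the product of two linear forms over $\{\|t\|\le1\}$ defines an inner product on $\bA^*$, and hence on $\bA$. We denote its norm by $|\cdot|$, and let $\vec\alpha$ be the unit vector with $\alpha=|\alpha|\langle\cdot,\vec\alpha\rangle$. Given a second group $G'=\bH'\rtimes_{\varphi'}\bA'$, let
\[ \cS=\{\text{linear bijections }\bA\to\bA'\text{ that preserve }\|\cdot\|\}. \]
This set is finite, because its members match the vertices of two polytopes. They preserve $|\cdot|$ as well.

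\head{Distances.} Fix a Euclidean norm on $\bH$ for which the $V_\alpha$ are orthogonal, and put $|x|_t=|\varphi(-t)x|$. We use the left invariant metric $|dt|^2+|dx|_t^2$; any other is bilipschitz to it. The measure $\vol=dx\,dt$ is invariant under left and right translations and under inversion. The \emph{boundary distance} on $V_{[\alpha]}$ records the level at which two flats come together:
\[ D_{[\alpha]}(x,y)=\inf\{e^{l_{[\alpha]}(t)}:\ t\in\bA,\ |x-y|_t\le1\}. \]
Up to a fixed power, this is the pseudo-distance on the lower root boundary used in \cite{P2}. The symbol $\asymp$ means equality up to a bounded factor.

\begin{lemma}\label{dist}
There is a constant $K$ with the following properties.
\begin{enumerate}
\item Suppose that $(x,s)$ and $(y,t)$ are joined by a path of length at most $L$, where $L\ge2$, along which $|\pi|\le L$ and $\alpha\circ\pi\le b$. Then $|x_\alpha-y_\alpha|\le L^Ke^b$.
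\item $1+d(e,(x,t))\asymp1+|t|+\log(1+|x|)$.
\item Every $q\in G$ is a product of at most $K$ factors. Each factor is either a vector of norm at most $1$ in a root space, or an element of $\bA$ of norm at most $K(1+d(e,q))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), integrate \eqref{growth} along the path. This also gives the lower bound on the distance in (ii). Next let $a=K\log(2+|x|)\vec\alpha$, with $K$ large. Then $x_\alpha=a\cdot\varphi(-a)x_\alpha\cdot a^{-1}$ and $|\varphi(-a)x_\alpha|\le1$. This gives the upper bound in (ii), and (iii).
\end{proof}

By (ii) and \eqref{growth}, for heights $s,t$ of size $O(L)$ we have, up to an additive error $O(\log L)$,
\begin{equation}\label{formula}
d((x,s),(y,t))\asymp|s-t|+\max_\alpha\bigl(\log|x_\alpha-y_\alpha|-\alpha(s)\bigr)^+ .
\end{equation}

\head{Boxes.} For $L\ge1$ put
\[ \Omega_L=\{t\in\bA:|t|\le L\},\qquad R_L=\{x\in\bH:|x_\alpha|\le e^{|\alpha|L+\sqrt L}\text{ for all }\alpha\}. \]
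The \emph{box} $\bB_L=R_L\times\Omega_L$ lies within $O(L)$ of $e$. The term $\sqrt L$ absorbs the polynomial factor in \eqref{growth}: as $L\to\infty$,
\begin{equation}\label{small}
\varphi(t)u\in o(1)R_L\qquad\text{uniformly for $t\in\Omega_L$ and bounded $u\in\bH$.}
\end{equation}

\begin{lemma}\label{folner}
For fixed $\rho$, the points within $\rho$ of both $\bB_L$ and its complement have volume $o(\vol\bB_L)$. Moreover there is $c>0$ such that $\vol(\bB_L\cap\bB_Lq)\ge\frac12\vol\bB_L$ whenever $L$ is large and $d(e,q)\le cL$.
\end{lemma}

\begin{proof}
By \eqref{small}, the points in the first statement lie in $(1+o(1))R_L\times\Omega_{L+\rho}$ and outside $(1-o(1))R_L\times\Omega_{L-\rho}$. For the second, choose $\eta>0$ with $(1-\eta)^{\dim G}=\frac12$. If $q=(u,s)$, then $|s|\le cL$ and $|u|\le Ke^{KcL}$. For small $c$ and large $L$, \eqref{growth} shows that right multiplication by $q$ carries $(1-\eta)R_L\times\Omega_{(1-\eta)L}$ into $\bB_L$.
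\end{proof}

\subsection{Notation and conventions}\label{s:conv}

Fix $G,G',\kappa,C$. The letter $K$ denotes a large constant that depends only on these data and may change from one occurrence to the next. Roots of $G$ are called $\alpha,\gamma,\xi$, and roots of $G'$ are called $\beta$. We write $N_\rho E$ for the closed $\rho$-neighborhood of $E$, and $\E_{p\in E}$ for the average over $E$.

A quasi-isometry can be made Lipschitz by moving it a distance at most $K$. First make it Borel, by making it constant on the cells of a net. Then replace it by $p\mapsto\int\chi(p^{-1}q)\phi(q)\,dq$, where $\chi$ is a smooth compactly supported probability density and the integral is taken in the vector space $\bH'\times\bA'$. Left translations of $G'$ are affine, so this operation commutes with the left translations of both groups. It is therefore enough to bound the value and the derivative of the new map at $e$ when $\phi(e)=e$, and there the bounds are clear.

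After enlarging $\kappa$ and $C\ge1$, we may thus work with the set $\cQ$ of all $\kappa$-Lipschitz $(\kappa,C)$ quasi-isometries $G\to G'$. It is invariant under left translations on both sides. \emph{Estimates written with $O$, $o$ or $\asymp$ are uniform over $\phi\in\cQ$.} Each $\phi$ has a Lipschitz quasi-inverse $\psi$ with controlled constants, so whatever we prove for $\phi$ also holds for $\psi$. We write
\[ \phi=(X,T),\qquad T=\pi\circ\phi,\qquad S=\pi\circ\psi . \]

\section{Widths, slopes and lengths}\label{s:widths}

This section contains the two opposite inequalities on which the proof rests, Lemma \ref{count} and Proposition \ref{upper}.

\subsection{A lower bound on widths}

For $p\in G$ and $a\in\bA$, let
\[ W_T(p,a)=w\bigl(\{T(p\cdot sa):0\le s\le1\}\bigr). \]
Let $U$ be the unit ball of $\bH$.

\begin{lemma}\label{count}
For all $p\in G$ and $a\in\bA$,
\begin{equation}\label{counteq}
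\E_{u\in U}\bigl(\|a\|-W_T(pu,a)\bigr)^+\le K\log(2+|a|).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $p=e$ and $\phi(e)=e$. Put $L=2+|a|$, and let $k_\beta(u)$ be the integer part of $\max_{0\le s\le1}\beta T(u\cdot sa)$. The vector $(k_\beta(u))_\beta$ takes at most $L^K$ values, and $\sum m_\beta k_\beta(u)\le W_T(u,a)$.

Apply Lemma \ref{dist}(i) to the image of the path from $e$ through $u$ to $ua$, prolonged by at most one unit. It shows that the unit ball about $\phi(ua)$ lies in
\[ \{(x,t):\ |t|\le KL,\ |x_\beta|\le L^Ke^{k_\beta(u)}\text{ for all }\beta\}, \]
a set of volume at most $L^K\exp\sum m_\beta k_\beta(u)$. Hence, for $\lambda\ge0$, the points $\phi(ua)$ with $W_T(u,a)\le\|a\|-\lambda$ can be covered by at most $L^Ke^{\|a\|-\lambda}$ balls of radius $2$.

If $\phi(ua)$ and $\phi(u'a)$ lie in one such ball, then $|u-u'|_a\le K$. So $|u_\alpha-u'_\alpha|\le L^K\min(1,e^{\alpha(a)})$ for every $\alpha$, and each ball accounts for a subset of $U$ of measure at most $L^Ke^{-\|a\|}$. Thus $\|a\|-W_T(u,a)\ge\lambda$ with probability at most $\min(1,L^Ke^{-\lambda})$. Now integrate over $\lambda$.
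\end{proof}

\subsection{Slopes}

Call a linear map $\Lambda:\bA\to\bA'$ \emph{expanding} if $\|\Lambda a\|\ge\|a\|$ for all $a$. The quantity
\[ \delta_r(T,p)=\inf_{\Lambda\text{ expanding}}\ \frac1r\,\E_{q\in\bB_r}\bigl|T(pq)-T(p)-\Lambda\pi(q)\bigr| \]
measures how well such a map describes $T$ near $p$ at scale $r$.

\begin{lemma}\label{slopes}
Let $\phi_k\in\cQ$ have heights $T_k$. Let $E_k\subset G$ be compact sets of positive volume with $\vol(N_\rho E_k\setminus E_k)/\vol E_k\to0$ for every $\rho$. Then expanding maps exist, and along a subsequence
\[ \lim_{r\to\infty}\ \lim_{k\to\infty}\ \E_{p\in E_k}\,\delta_r(T_k,p)=0 . \]
\end{lemma}

\begin{proof}
Consider all $\kappa$-Lipschitz maps $T:G\to\bA'$ that vanish at $e$ and satisfy \eqref{counteq}. Under locally uniform convergence they form a compact metrizable space, on which $G$ acts by $T^p(q)=T(pq)-T(p)$. Pass to a subsequence along which the laws of $T_k^p$, with $p$ uniform in $E_k$, converge to a probability measure $\mu$. The hypothesis on $E_k$ makes $\mu$ invariant.

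We have $T(pq)=T(p)+T^p(q)$. So for each $a\in\bA$, Birkhoff's theorem gives a limit
\[ \lambda_a(T)=\lim_{j\to\infty}T(ja)/j, \]
almost everywhere and in $L^1(\mu)$. Suppose that $q\in\bA$, or that $q\in V_\alpha$ and $\alpha(a)>0$. Then $d(q\cdot ja,ja)$ is bounded for $j\ge0$, so $\lambda_a(T^q)=\lambda_a(T)$.

Divide $T(j(a+b))=T(ja)+T^{ja}(jb)$ by $j$ and take limits in $L^1$. Since $\mu$ and $\lambda_b$ are $\bA$-invariant, we get $\lambda_{a+b}=\lambda_a+\lambda_b$. Also $|\lambda_a|\le\kappa|a|$. Hence $a\mapsto\lambda_a\in L^1$ is linear, and $\lambda_a(T)=\Lambda_Ta$ for a bounded measurable family of linear maps $\Lambda_T$. Each half-space $\{\alpha>0\}$ spans $\bA$, so $\Lambda_T$ is invariant under each $V_\alpha$, and therefore under $G$.

It follows that
\[ \sigma(q)=\int|T(q)-\Lambda_T\pi(q)|\,d\mu(T) \]
satisfies $\sigma(pq)\le\sigma(p)+\sigma(q)$. This function is bounded on bounded sets and grows sublinearly along the coordinate axes of $\bA$. By Lemma \ref{dist}(iii), $r^{-1}\sup_{\bB_r}\sigma\to0$.

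Next we check that $\Lambda_T$ is expanding. Integrating \eqref{counteq} and using the invariance of $\mu$ gives
\[ \int\bigl(\|a\|-W_T(e,ja)/j\bigr)^+d\mu(T)\longrightarrow0\qquad(j\to\infty). \]
For almost every $T$ we have $T(sa)/s\to\Lambda_Ta$, hence $W_T(e,ja)/j\to\|\Lambda_Ta\|$. So $\|\Lambda_Ta\|\ge\|a\|$ almost everywhere. Let $a$ run over a countable dense set.

Finally, $T\mapsto\delta_r(T,e)$ is continuous. The inner limit in the statement is therefore $\int\delta_r(T,e)\,d\mu\le r^{-1}\sup_{\bB_r}\sigma$.
\end{proof}

Boxes satisfy the hypothesis of the lemma. So if $\cQ$ is non-empty, there are expanding maps in both directions, and $\bA$ and $\bA'$ have the same dimension $n$. Comparison with one fixed expanding map shows that $\delta_r\le K$ for $r\ge1$.

\subsection{An upper bound on lengths}

We now apply Lemma \ref{slopes} to the quasi-inverse.

\begin{proposition}\label{upper}
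Let $x\in R_L$ and $s,t\in\Omega_L$ be independent and uniformly distributed. Then
\[ \E\bigl(\|T(x,t)-T(x,s)\|-\|t-s\|\bigr)^+=o(L). \]
\end{proposition}

\begin{proof}
It suffices to prove this along a subsequence of any given sequence $\phi_k\in\cQ$, $L_k\to\infty$. We omit the index $k$. Put $E=N_C\phi(\bB_L)$.

Suppose that $p\in\bB_L$ is a random point with density at most $2^n/\vol\bB_L$, and that $y$ is uniform in the unit ball about $\phi(p)$. Then $y\in E$. Its density is at most $K/\vol\bB_L$, because preimages of unit balls have bounded diameter. In particular $\vol E\ge\vol\bB_L/K$.

In the other direction, passing to a maximal separated subset shows that $\vol N_C\phi(Z)\le K\vol N_1Z$ for any $Z\subset G$. Also, for each $\rho$ there is $\rho'$ with
\[ N_\rho E\setminus E\subset N_C\,\phi(N_{\rho'}\bB_L\setminus\bB_L). \]
By Lemma \ref{folner}, $\vol E\asymp\vol\bB_L$, and Lemma \ref{slopes} applies to the maps $\psi$ and the sets $E$. Pass to the subsequence it provides.

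Let $\epsilon>0$. Fix a large $r\ge1/\epsilon$ such that $\E_{z\in E}\,\delta_r(S,z)\le\epsilon$ for all large $k$, and let $B$ be the box of size $r$ in $G'$. For $z\in G'$ choose an expanding map $\Lambda_z:\bA'\to\bA$ that attains $\delta_r(S,z)$ to within $\epsilon$. Taking the first such map in a countable dense list makes the choice measurable. Put
\[ \err(z,y)=|S(y)-S(z)-\Lambda_z(\pi y-\pi z)|. \]
Since $\delta_r$ is bounded and $\vol(EB^{-1}\setminus E)/\vol E\to0$, for large $k$ we have
\begin{equation}\label{err}
\int_{EB^{-1}}\E_{y\in zB}\,\err(z,y)\,dz\le3\epsilon r\vol E .
\end{equation}

Cut the segment from $(x,s)$ to $(x,t)$ into $J=\lceil4\kappa L/(cr)\rceil$ equal pieces, where $c$ is the constant of Lemma \ref{folner} for $G'$. Let $p_1,p_2$ be the endpoints of the $j$th piece. Each has density at most $2^n/\vol\bB_L$, since in a convex combination of $s$ and $t$ one coefficient is at least $\frac12$. Choose $y_i$ uniformly in the unit ball about $\phi(p_i)$. Then $d(y_1,y_2)\le cr$, so $y_1B^{-1}\cap y_2B^{-1}$ has volume at least $\frac12\vol B$. Choose $z$ uniformly in this intersection.

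Each pair $(z,y_i)$ has density at most $K/(\vol E\cdot\vol B)$, and satisfies $z\in EB^{-1}$ and $y_i\in zB$. By \eqref{err}, $\E\err(z,y_i)\le K\epsilon r$. Now $\pi y_i=T(p_i)+O(1)$ and $S(y_i)=\pi p_i+O(1)$. Because $\Lambda_z$ is expanding,
\begin{align*}
\|T(p_2)-T(p_1)\|&\le\|\Lambda_z(\pi y_2-\pi y_1)\|+K\\
&\le\|\pi p_2-\pi p_1\|+K\bigl(1+\err(z,y_1)+\err(z,y_2)\bigr).
\end{align*}
Sum over the $J$ pieces. For large $k$, the expectation in the statement is at most $KJ(1+\epsilon r)\le K\epsilon L$.
\end{proof}

\section{Straightening most flats}\label{s:flats}

The goal of this section is the following statement.

\begin{theorem}\label{most}
There are numbers $\epsilon_L\to0$ with the following property. Let $\phi\in\cQ$, and let $R\subset\bH$ be a translate of $R_L$. For all $x\in R$ outside a subset of relative measure at most $\epsilon_L$, there is $\Lambda_x\in\cS$ such that
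\begin{equation}\label{good}
|T(x,t)-T(x,0)-\Lambda_xt|\le\epsilon_LL\qquad\text{for all }t\in\Omega_L .
\end{equation}
\end{theorem}

We call $x\in\bH$ \emph{$L$-good} if \eqref{good} holds for some $\Lambda_x\in\cS$. We first treat the case in which the inequalities of Section \ref{s:widths} hold without error.

\begin{lemma}\label{nofold}
Suppose that $F:\Omega_1\to\bA'$ satisfies $F(0)=0$ and
\[ \|F(t)-F(s)\|\le\|t-s\|\le w\bigl(F([s,t])\bigr)\qquad\text{for all }s,t\in\Omega_1 . \]
Then $F$ is the restriction of an element of $\cS$.
\end{lemma}

\begin{proof}
Let $c(\tau)=F(s+\tau(t-s))-F(s)$ for $0\le\tau\le1$. Then
\[ \|t-s\|\le\sum_\beta m_\beta\max_\tau\beta c(\tau)\le\sum_\beta m_\beta\int_0^1(\beta\dot c)^+=\int_0^1\|\dot c\|\le\|t-s\|. \]
So $\max\beta c=\int_0^1(\beta\dot c)^+$ for every $\beta$. This means that $\beta c$ is non-decreasing up to a maximum and non-increasing afterwards. Hence $(\beta c(\tau))^-\le(\beta c(1))^-$, and summing over $\beta$ gives $\|c(\tau)\|\le\|c(1)\|$. Therefore
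\[ \|t-s\|\le w(c([0,1]))\le K\|F(t)-F(s)\|, \]
and $F$ is bilipschitz. By invariance of domain, it maps the interior of $\Omega_1$ homeomorphically onto an open set.

By Rademacher's theorem $F$ is differentiable almost everywhere. At such a point, the hypothesis for short segments gives
\[ \|dF(a)\|\le\|a\|\le w([0,dF(a)])=\|dF(a)\|, \]
so $dF\in\cS$. Thus the Lipschitz maps $F$ and $F^{-1}$ have orthogonal derivatives almost everywhere, and both are locally $1$-Lipschitz for $|\cdot|$. So $F$ locally preserves Euclidean distances. It is therefore affine, with linear part in $\cS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{most}]
By translation we may take $R=R_L$. The maps
\[ F_x(t)=\bigl(T(x,Lt)-T(x,0)\bigr)/L \]
lie in the compact space of $\kappa$-Lipschitz maps $\Omega_1\to\bA'$ that vanish at $0$. On this space consider the continuous function
\[ \Theta(F)=\E_{s,t\in\Omega_1}\Bigl[\bigl(\|F(t)-F(s)\|-\|t-s\|\bigr)^++\bigl(\|t-s\|-w(F([s,t]))\bigr)^+\Bigr]. \]
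By Lemma \ref{nofold} it vanishes only on $\cS$. So for each $\epsilon>0$ it has a positive lower bound outside the open $\epsilon$-neighborhood of $\cS$. By Markov's inequality, it is enough to show that $\E_{x\in R_L}\Theta(F_x)=o(1)$.

For the first term of $\Theta$ this is Proposition \ref{upper}. For the second, apply Lemma \ref{count} with $p=(x,Ls)$ and $a=L(t-s)$. It gives the required estimate with $x+\varphi(Ls)u$ in place of $x$, where $u$ is uniform in $U$. By \eqref{small}, this substitution changes the law of $x$ by $o(1)$ in total variation, and the integrand is bounded.
\end{proof}

\section{Patching}\label{s:patch}

It remains to remove the exceptional flats from Theorem \ref{most}, and then to make the error bounded.

\subsection{Heights are affine up to a sublinear error}

\begin{theorem}\label{sublinear}
For each $\phi\in\cQ$ there is $\Lambda\in\cS$ such that
\[ |T(q)-T(p)-\Lambda(\pi q-\pi p)|=o(L)\qquad\text{whenever }d(p,q)\le L, \]
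uniformly in $p$ and $q$.
\end{theorem}

The main step compares two good flats that are slightly too far apart to lie in one box of size $L$. Fix $\theta\in(0,1)$ larger than $\langle\vec\alpha,\vec\gamma\rangle$ for all roots $\alpha,\gamma$ in different classes. For each $L$ and each root $\gamma$, fix $u_\gamma\in V_\gamma$ with $|u_\gamma|=e^{\theta|\gamma|L}$.

\begin{lemma}\label{four}
There is $\varsigma\in(0,1)$, depending only on $G,G',\kappa,C$, with the following property. Let $x\in\bH$ and $v\in V_\alpha\cap R_{(1+\varsigma)L}$. Suppose that for every $\gamma\notin[\alpha]$ the four points
\[ x,\qquad x+v,\qquad x+u_\gamma,\qquad x+v+u_\gamma \]
are $L$-good. Then $|T(x+v,0)-T(x,0)|=o(L)$.
\end{lemma}

\begin{proof}
Take a sequence of such configurations with $L\to\infty$. We may pass to subsequences, and we do so whenever a limit is needed. Normalize so that $x=0$ and $\phi(e)=e$. All heights below are then $O(L)$.

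For each good point $y$ of the configuration, $T(y,Lt)/L$ converges uniformly on $\Omega_1$ to an affine map $F_y(t)$ with linear part in $\cS$. Define $Y(y)\in\bH'$ by $Y_\beta(y)=X_\beta(y,Lt_\beta)$, where $t_\beta$ minimizes $\beta F_y$ on $\Omega_1$. Lemma \ref{dist}(i), applied to the image of the segment from $(y,Lt)$ to $(y,Lt_\beta)$, gives
\[ |X_\beta(y,Lt)-Y_\beta(y)|\le e^{L\beta F_y(t)+o(L)}. \]
By \eqref{formula}, $\phi(y,Lt)$ is within $o(L)$ of $(Y(y),LF_y(t))$. Put
\[ \omega_\beta(y,y')=\lim L^{-1}\log|Y_\beta(y)-Y_\beta(y')|\in[-\infty,\infty). \]
These numbers satisfy $\omega_\beta(y,y'')\le\max(\omega_\beta(y,y'),\omega_\beta(y',y''))$.

Suppose that $y-y'\in V_\xi$ and $L^{-1}\log|y-y'|\to\lambda$. Apply \eqref{formula} to the points $(y,Lt)$ and $(y',Lt)$, and also to their images. In the limit, for all $t\in\Omega_1$,
\begin{equation}\label{two}
|F_y(t)-F_{y'}(t)|+\max_\beta\bigl(\omega_\beta(y,y')-\beta F_y(t)\bigr)^+\asymp(\lambda-\xi(t))^+ .
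\end{equation}
There is no additive error here, and the implied constants do not depend on $\varsigma$. Write $F=F_0$ and $\tilde F=F_v$, with linear parts $\Lambda$ and $\tilde\Lambda$. We must show that $z=\tilde F(0)-F(0)$ vanishes.

Fix $\gamma\notin[\alpha]$ and write $u=u_\gamma$. For the pairs $(0,u)$ and $(v,v+u)$, the right side of \eqref{two} vanishes exactly on the cap
\[ \Gamma=\{t\in\Omega_1:\langle t,\vec\gamma\rangle\ge\theta\}. \]
The cap has interior, so $F_u=F$ and $F_{v+u}=\tilde F$. By \eqref{two} again, $\Gamma$ is cut out of $\Omega_1$ by the finitely many inequalities $\beta F\ge\omega_\beta(0,u)$. One of their bounding hyperplanes must contain the flat face of $\Gamma$. Since $\Lambda$ is orthogonal, the corresponding root $\beta$ satisfies
\begin{equation}\label{face}
\beta F(t)-\omega_\beta(0,u)=|\beta|\bigl(\langle t,\vec\gamma\rangle-\theta\bigr)\qquad\text{for all }t .
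\end{equation}

For the pairs $(0,v)$ and $(u,v+u)$, the right side of \eqref{two} at $t=\vec\alpha$ is at most $|\alpha|\varsigma$. Hence $|\tilde F(\vec\alpha)-F(\vec\alpha)|\le K\varsigma$ and
\[ \max\bigl(\omega_\beta(0,v),\,\omega_\beta(u,v+u)\bigr)\le\beta F(\vec\alpha)+K\varsigma<\omega_\beta(0,u). \]
The last inequality holds for small $\varsigma$, by \eqref{face} and the choice of $\theta$. Going from $0$ to $u$ by way of $v$ and $v+u$, we conclude that $\omega_\beta(v,v+u)\ge\omega_\beta(0,u)$. Since $\tilde\Lambda$ is orthogonal and $\theta\vec\gamma\in\Gamma$,
\[ \beta\tilde F(0)+\theta|\beta|\ge\beta\tilde F(\theta\vec\gamma)\ge\omega_\beta(v,v+u)\ge\omega_\beta(0,u)=\beta F(0)+\theta|\beta| . \]
So $\beta(z)\ge0$. By \eqref{face}, $\beta\circ\Lambda$ is a positive multiple of $\gamma$, and therefore $\gamma(\Lambda^{-1}z)\ge0$.

This holds for every $\gamma\notin[\alpha]$. By unimodularity the roots in $[\alpha]$ are then non-positive at $\Lambda^{-1}z$, so
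\[ \|z\|=\|\Lambda^{-1}z\|=-l_{[\alpha]}(\Lambda^{-1}z)=-|l_{[\alpha]}|\,\langle z,\Lambda\vec\alpha\rangle . \]
Exchanging the roles of $0$ and $v$ gives $\|z\|=|l_{[\alpha]}|\,\langle z,\tilde\Lambda\vec\alpha\rangle$. Adding the two equations,
\[ 2\|z\|=|l_{[\alpha]}|\,\bigl\langle z,\ \tilde F(\vec\alpha)-F(\vec\alpha)-z\bigr\rangle\le K\varsigma\|z\|. \]
For small $\varsigma$ this forces $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sublinear}]
Put $L'=(1+\varsigma)L$ and $M_L(x)=\E_{y\in R_L}T(x+y,0)$. Let $v\in V_\alpha\cap R_{L'}$. By Theorem \ref{most}, Lemma \ref{four} applies at $x+y$ for all but a fraction $K\epsilon_L$ of the points $y\in R_L$. For the other points, $|T(x+y+v,0)-T(x+y,0)|\le KL$. Hence
\begin{equation}\label{mean}
M_L(x+v)=M_L(x)+o(L),
\end{equation}
uniformly in $x$ and $v$. Changing one root coordinate at a time extends this to all $v\in R_{L'}$. Average over these $v$, exchange the two averages, and then use \eqref{mean} at scale $L'$:
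\[ M_L(x)=\E_{y\in R_L}M_{L'}(x+y)+o(L)=M_{L'}(x)+o(L). \]
At bounded scales $M_L(x)=T(x,0)+O(1)$. Summing over the scales $(1+\varsigma)^{-j}L\ge1$ therefore gives $M_L(x)=T(x,0)+o(L)$. So \eqref{mean} also holds for $T(\cdot,0)$. By translation and Lemma \ref{dist}(ii),
\[ T(q)=T(p)+o(L)\qquad\text{whenever $\pi p=\pi q$ and }d(p,q)=O(L). \]

Choose an $L$-good point $x\in R_L$. For $d(e,q)\le L$ we get
\[ T(q)-T(e)=T(x,\pi q)-T(x,0)+o(L)=\Lambda_x\pi q+o(L). \]
By translation, the estimate of the theorem holds on the ball of radius $L$ about any $p$, with some $\Lambda_{p,L}\in\cS$ in place of $\Lambda$. The set $\cS$ is finite. So for $L$ beyond a fixed threshold, $\Lambda_{p,L}$ does not change when $p$ or $L$ moves by at most $1$. It is therefore independent of both.
\end{proof}

\subsection{Images of flats}

From now on $\Lambda$ denotes the map given by Theorem \ref{sublinear}.

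\begin{proposition}\label{ftf}
There is a bijection $[\alpha]\mapsto[\alpha']$ between the root classes of $G$ and $G'$ such that $\alpha'\circ\Lambda$ is a positive multiple of $\alpha$. There are bijections $g_{[\alpha]}:V_{[\alpha]}\to V_{[\alpha']}$ whose product $g$ satisfies
\begin{equation}\label{near}
d\bigl(\phi(x,t),(g(x),T(x,t))\bigr)\le K\qquad\text{for all }(x,t)\in G .
\end{equation}
\end{proposition}

\begin{proof}
Fix a root $\beta$ and a vector $a\in\bA$ with $\beta(\Lambda a)<0$, and let $p_j=(x,t+ja)$. By Theorem \ref{sublinear}, $T(p_j)-T(p_0)=j\Lambda a+o(j)$. The numbers $|X(p_{j+1})-X(p_j)|_{T(p_j)}$ are bounded. So by \eqref{growth},
\[ |X_\beta(p_{j+1})-X_\beta(p_j)|_{T(p_0)} \]
decays exponentially in $j$, uniformly in $x$, $t$ and $\phi$. Thus $X_\beta(p_j)$ converges.

The limit does not depend on $t$ or $a$. Indeed, for another choice $t',a'$, the segment from $(x,t+ja)$ to $(x,t'+ja')$ has length at most linear in $j$. The maximum of $\beta T$ on it tends to $-\infty$ linearly in $j$, so Lemma \ref{dist}(i) applies. Call the limit $g_\beta(x)$. Taking $a=-\Lambda^{-1}\vec\beta$ gives $|X_\beta(x,t)-g_\beta(x)|_{T(x,t)}\le K$. This is \eqref{near} for $g=(g_\beta)_\beta$.

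Let $u\in V_\gamma$, where $\gamma$ is not a positive multiple of $\beta\circ\Lambda$. We can choose $a$ with $\beta(\Lambda a)<0<\gamma(a)$. Then $(x,ja)$ and $(x+u,ja)$ stay a bounded distance apart, and Lemma \ref{dist}(i) gives $g_\beta(x+u)=g_\beta(x)$. So $g_\beta$ depends only on those coordinates $x_\gamma$ for which $\gamma$ is a positive multiple of $\beta\circ\Lambda$.

Let $g'$ be the map obtained in the same way from $\psi$. By \eqref{near} for both maps, $|g'g(x)-x|_t$ is bounded independently of $t$, so $g'g(x)=x$. Likewise $gg'$ is the identity. As $g$ is onto, no $g_\beta$ is constant, so every $\beta\circ\Lambda$ is a positive multiple of a root. As $g$ is one-to-one, every root class of $G$ arises in this way. This gives the bijection of classes and the product decomposition.
\end{proof}

\begin{lemma}\label{cells}
For each $\rho$ there is $\rho'$, uniform over $\cQ$, such that if one of the numbers $|x-y|_t$ and $|g(x)-g(y)|_{T(x,t)}$ is at most $\rho$, then the other is at most $\rho'$.
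\end{lemma}

\begin{proof}
If the first number is bounded, then by \eqref{near} so is the distance from $(g(x),T(x,t))$ to $(g(y),T(y,t))$. This bounds the second number. For the converse, apply the same argument to $\psi$ at the point $(g(x),T(x,t))$, where $S$ equals $t+O(1)$.
\end{proof}

\subsection{Bounded error and the main theorem}

\begin{proposition}\label{bounded}
We have $T(x,t)=T(e)+\Lambda t+O(1)$, and $l_{[\alpha']}\circ\Lambda=l_{[\alpha]}$ for each root class.
\end{proposition}

\begin{proof}
Fix $\rho_0$ larger than the number $\rho'$ that Lemma \ref{cells} gives for $\rho=1$.

We first show that $T(x,t)$ is independent of $x$ up to a bounded error. Let $v\in V_{[\alpha]}$, and put $\tau=T(x,t)$ and $\tilde\tau=T(x+v,t)$. For a class $[\gamma]\ne[\alpha]$, choose $u\in V_{[\gamma]}$ with $|u|_t=\rho_0$. Since $g$ is a product,
\[ g(x+u)-g(x)=g(x+v+u)-g(x+v). \]
Call this vector $y$; it lies in $V_{[\gamma']}$. By Lemma \ref{cells}, both $|y|_\tau$ and $|y|_{\tilde\tau}$ lie between $1$ and $K$. By \eqref{growth},
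\[ |l_{[\gamma']}(\tau-\tilde\tau)|\le K\log(2+|\tau-\tilde\tau|). \]
The forms $l_{[\gamma']}$ with $[\gamma]\ne[\alpha]$ span the dual of $\bA'$. So $|\tau-\tilde\tau|\le K\log(2+|\tau-\tilde\tau|)$, which bounds $|\tau-\tilde\tau|$. Changing one class at a time, we get $T(x,t)=f(t)+O(1)$, where $f(t)=T(0,t)$. Lemma \ref{cells} now holds with $f(t)$ in place of $T(x,t)$, and we enlarge $\rho_0$ accordingly.

Fix a class, and abbreviate $V_{[\alpha]},V_{[\alpha']},l_{[\alpha]},l_{[\alpha']}$ to $V,V',l,l'$. Given $s\in\bA$, let $t=-j\vec\alpha$. By Theorem \ref{sublinear} and \eqref{growth}, for all large $j$ we have $|\cdot|_s\le|\cdot|_t$ on $V$ and $|\cdot|_{f(s)}\le|\cdot|_{f(t)}$ on $V'$.

The unit ball of $|\cdot|_s$ in $V$ has volume proportional to $e^{l(s)}$. So it contains at least $e^{l(s-t)}/K$ points that are $\rho_0$-separated for $|\cdot|_t$. Their images under $g_{[\alpha]}$ are $1$-separated for $|\cdot|_{f(t)}$ and lie in a ball of radius $K$ for $|\cdot|_{f(s)}$. Comparing volumes, there are at most $Ke^{l'(f(s)-f(t))}$ of them. The same count for $g_{[\alpha]}^{-1}$ gives the opposite inequality, so
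\[ l'(f(s)-f(t))=l(s-t)+O(1). \]
Take $j$ large enough for both $s$ and $0$, and subtract the two relations. This gives $l'(f(s)-f(0))=l(s)+O(1)$. By Theorem \ref{sublinear}, $l'\circ\Lambda=l$. The forms $l'$ span the dual of $\bA'$, so $f(s)=f(0)+\Lambda s+O(1)$.
\end{proof}

\begin{theorem}\label{main}
Let $G$ and $G'$ be non-degenerate, unimodular, split abelian-by-abelian Lie groups. For all $\kappa,C$ there is $K$ with the following property. Every $(\kappa,C)$ quasi-isometry $G\to G'$, after composition with a left translation on whichever side is preferred, is within $K$ of a map $(x,t)\mapsto(g(x),\Lambda t)$ such that:
\begin{enumerate}
\item $\Lambda$ belongs to the finite set $\cS$ of orthogonal maps, and $l_{[\alpha']}\circ\Lambda=l_{[\alpha]}$ for a bijection $[\alpha]\mapsto[\alpha']$ of root classes. In particular $\Lambda$ takes the foliations by root kernels of $G$ to those of $G'$.
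\item $g$ is a product of bijections $g_{[\alpha]}:V_{[\alpha]}\to V_{[\alpha']}$, each of which is $K$-bilipschitz from $D_{[\alpha]}$ to $D_{[\alpha']}$.
\item For all $x,y\in\bH$ and $t\in\bA$,
\[ K^{-1}(1+|x-y|_t)\le1+|g(x)-g(y)|_{\Lambda t}\le K(1+|x-y|_t). \]
\end{enumerate}
\end{theorem}

\begin{proof}
By Section \ref{s:conv} we may assume that $\phi\in\cQ$. A left translation on either side arranges that $d(\phi(e),e)\le C$. Propositions \ref{ftf} and \ref{bounded} then give the approximation, statement (i), and the product form of $g$. They also show that Lemma \ref{cells} holds with $\Lambda t$ in place of $T(x,t)$. Cutting the segment $[x,y]$ into pieces of $|\cdot|_t$-length at most $1$ gives the upper bound in (iii). The lower bound is the upper bound for $g^{-1}$.

Let $x,y\in V_{[\alpha]}$ satisfy $|x-y|_t\le1$. Then $|g(x)-g(y)|_{\Lambda t}\le K$. Choose $b\in\bA'$ of bounded norm such that $\varphi'(-b)$ contracts $V_{[\alpha']}$ by this factor $K$. Then $|g(x)-g(y)|_{\Lambda t+b}\le1$. Using (i) and taking the infimum over $t$, we find
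\[ D_{[\alpha']}\bigl(g_{[\alpha]}(x),g_{[\alpha]}(y)\bigr)\le e^{l_{[\alpha']}(b)}D_{[\alpha]}(x,y). \]
The same argument applies to $g^{-1}$, which proves (ii).
\end{proof}

\begin{remark}
Two conventions differ from those of \cite{P2}.

First, the linear part is described there as a positive multiple of an element of finite order in $O(n)$. When $G=G'$, the set $\cS$ is a finite subgroup of $O(n)$. The same is true in general once $\bA'$ is identified with $\bA$ by any fixed member of $\cS$. The scalar is absorbed by our normalization of the inner products.

Second, \cite{P2} does not count the density of the image among the parameters $\kappa,C$. This makes no difference. Whatever the density, the theorem puts the smoothed map of Section \ref{s:conv} at finite distance from a homeomorphism. The straight-line homotopy between the two is proper, so the smoothed map has degree $\pm1$ and is onto. The density is thus controlled by the constants in the distance inequalities.
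\end{remark}

\begin{corollary}\label{diag}
If $G$ and $G'$ are quasi-isometric and $\varphi$ is diagonalizable, then so is $\varphi'$.
\end{corollary}

\begin{proof}
We compare rates of divergence, as in \cite{FM,P2}. We may assume that $g(0)=0$. Let $0\ne y\in V_\beta$ with $\beta\in[\alpha']$, and put $x=g^{-1}(y)\in V_{[\alpha]}$. Let $\xi$ be the largest root in $[\alpha]$ with $x_\xi\ne0$. On the half-space where $\alpha(t)$ is sufficiently negative, $|x|_t$ is comparable to $e^{-\xi(t)}$. By (iii), so is $|y|_{\Lambda t}$. By \eqref{growth} this forces $\beta\circ\Lambda=\xi$. The polynomial $t\mapsto e^{\beta(\Lambda t)}\varphi'(-\Lambda t)y$ is then bounded on a half-space, hence constant. So $\bA'$ acts on $V_\beta$ by scalars.
\end{proof}

\head{An example on the meaning of bilipschitz.} If $\bA$ acts on $V_{[\alpha]}$ by scalars, as in Sol, then $D_{[\alpha]}$ is a power of the Euclidean distance. In general, (ii) cannot be read in the Euclidean sense. Take the diagonal rank one group with roots $1,2,-3$, and let
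\[ g(x_1,x_2,x_3)=(x_1+|x_2|^{1/2},\,x_2,\,x_3). \]
If $|x-y|_t\le1$, then $|g^{\pm1}(x)-g^{\pm1}(y)|_t\le2$. So $(x,t)\mapsto(g(x),t)$ is a quasi-isometry, although $g$ is not Lipschitz for the Euclidean norm.

\end{document}
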